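\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}

\title{Sumsets in multiplicative subgroups via a lacunary polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sumset, multiplicative subgroup, finite field, lacunary polynomial}
\subjclass[2020]{11B30, 11T06}

\begin{document}

\begin{abstract}
We give a short proof of Yip's extension to all finite fields of the Hanson--Petridis bound for a sumset $A+B$ contained in a multiplicative subgroup. The polynomial whose roots are the elements \emph{outside} $A$ has the same gap in its Taylor expansion at every point of $-B$, and one hyper-derivative turns these gaps into multiple roots. No interpolation or linear algebra is needed.
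\end{abstract}

\maketitle

\section{Introduction}

In what follows, $\F_q$ is a finite field of order $q$ and characteristic $p$, and $d>1$ is a divisor of $q-1$. We put $t=\frac{q-1}{d}$ and write $S_d$ for the group of nonzero $d$-th powers in $\F_q$, which is the set of roots of $x^t-1$.

S\'ark\"ozy \cite{S12} conjectured that the quadratic residues modulo a large prime never form a sumset $A+B$ with $|A|,|B|\geq 2$, and Shparlinski \cite{S13} took up the question for other subgroups. Hanson and Petridis \cite{HP} bounded $|A||B|$ when $A+B\subset S_d\cup\{0\}$ in a prime field. Their argument was the starting point for Kalmynin's proof of the conjecture \cite{K25}, and for the classification of the subgroups of $\F_p^*$ that are sumsets by Rudnev and Tyrrell \cite{RT26}; see also \cite{CYY26}. Yip \cite{Y24} extended the bound to all finite fields as follows, and applied it to decompositions of the forms $A+A$ and $A+B+C$.

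\begin{thm}[Yip {\cite[Theorem 1.1]{Y24}}]\label{thm:main}
Suppose that $A,B\subset\F_q$ satisfy $A+B\subset S_d\cup\{0\}$, and that $p$ does not divide $\binom{|A|-1+t}{t}$, where $t=\frac{q-1}{d}$. Then
\[
|A||B|\leq \frac{q-1}{d}+|A\cap(-B)|.
\]
\end{thm}

The divisibility hypothesis cannot be removed, as the example $q=p^2$, $d=p+1$, $A=B=\F_p$ shows. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main} in full generality. The applications in \cite{Y24} then follow as they do there, and we do not repeat them.

The earlier proofs that we know, of Theorem~\ref{thm:main} or of its prime case, share three steps \cite{HP,Y24,K25,CYY26,C26}. Let $n=|A|$. First, a Vandermonde system or Lagrange interpolation supplies weights $c_a$ such that
\begin{equation}\label{eq:weights}
\sum_{a\in A}c_aa^j=0\quad(0\leq j\leq n-2),\qquad \sum_{a\in A}c_aa^{n-1}=1.
\end{equation}
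Second, these identities are used to cancel the top $n-1$ coefficients of
\begin{equation}\label{eq:HP}
\Phi(x)=\sum_{a\in A}c_a(x+a)^{n-1+t}-1.
\end{equation}
Third, the summands are expanded at each $b\in B$, their exponents are lowered by $t$, and \eqref{eq:weights} is used again to show that $b$ is a root of high multiplicity. The shortest version we have seen is due to Cochrane \cite[Section 3.1]{C26}, who carries out the third step with a truncated negative binomial series.

Our proof replaces these three steps by one divisibility. Taking complements in the inclusion $A+b\subset S_d\cup\{0\}$ shows that the polynomial with root set $\F_q\setminus(A+b)$ is a multiple of $1+x^t+\dots+x^{(d-1)t}$. The quotient has small degree, so the product has a run of zero coefficients. These coefficients vanish because no term contributes to them. Thus there are no weights to construct and no cancellations to verify.

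From \cite{HP,Y24} we keep the concluding count of roots with multiplicity, which goes back to Stepanov \cite{S69}, and from \cite{Y24} the use of hyper-derivatives. In fact, the polynomial whose roots we count turns out to be $\Phi(-x)$, although the proof does not use this (Remark~\ref{rem:same}). What we believe to be new is its description as a derivative of a lacunary polynomial, from which both its degree and its roots can be read off. Exploiting gaps in fully reducible polynomials is an idea of R\'edei \cite{R73}, and passing to a cofactor with respect to $x^q-x$ appears in Sz\H{o}nyi's work on directions \cite{Sz96}. Di Benedetto, Solymosi, and White \cite{DSW21} used those tools in a different way, counting the directions determined by a Cartesian product, to recover the Hanson--Petridis bound for cliques in Paley graphs of prime order.

\medskip

\textbf{Notation.} We write $A+B=\{a+b:a\in A,\ b\in B\}$ and $A+b=A+\{b\}$. Complements are taken in $\F_q$.

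\textbf{Structure of the paper.} Section~\ref{sec:prelim} recalls one definition and one congruence. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, followed by two remarks and an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyper-derivatives}
For $F\in\F_q[x]$ and $k\geq0$, the \emph{$k$-th hyper-derivative} $E^{(k)}F$ is the coefficient of $y^k$ in $F(x+y)$; see \cite[Section 6.4]{LN97}. Directly from this definition, $E^{(k)}$ is linear, commutes with translations of $x$, and sends $x^j$ to $\binom{j}{k}x^{j-k}$, which is $0$ when $j<k$.

\subsection{A binomial congruence}
The following standard fact serves only to rewrite the hypothesis of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:binom}
If $1\leq n\leq q$ and $0\leq j<q$, then $\binom{q-n}{j}\equiv(-1)^j\binom{n-1+j}{j}\pmod p$.
\end{lem}

\begin{proof}
Compare the coefficients of $x^j$ in the identity $(1+x)^{q-n}=(1+x^q)(1+x)^{-n}$ of power series over $\F_p$.
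\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We locate a gap that is common to $|B|$ translates of one polynomial, and differentiate up to its lower end.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $A$ and $B$ are nonempty. Put
\[
n=|A|,\qquad k=q-n-t,\qquad R(x)=\prod_{c\notin A}(x-c).
\]

Let $b\in B$. The roots of $R(x-b)$ are the elements outside $A+b$. They include every element outside $S_d\cup\{0\}$, that is, every root of $(x^{q-1}-1)/(x^t-1)$. Hence
\[
R(x-b)=g(x)\big(x^{q-1-t}+x^{q-1-2t}+\dots+1\big)
\]
for a monic polynomial $g$ depending on $b$. The bracket has $d\geq2$ terms. Multiplied by $g$, the first has degree $\deg R=k+t$, so the second is monic of degree $k$ and any others have smaller degree. Since $q-1-t=k+n-1$, this says that
\begin{equation}\label{eq:gap}
R(x-b)=x^{k+n-1}g(x)+x^k+(\text{terms of degree less than }k).
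\end{equation}

In particular $k\geq0$. Let $f=E^{(k)}R-1$, which does not depend on $b$. Applying $E^{(k)}$ to \eqref{eq:gap} gives
\[
f(x-b)=E^{(k)}\big(x^{k+n-1}g(x)\big).
\]
The right-hand side is divisible by $x^{n-1}$. If $-b\notin A$, then $g(0)=R(-b)=0$, and it is divisible by $x^n$. So $f$ vanishes to order at least $n-1$ at each point of $-B$, and to order at least $n$ at those outside $A$.

Finally, $R$ is monic of degree $k+t=q-n$, so $f(x)=\binom{q-n}{t}x^t+(\text{lower terms})$. By Lemma~\ref{lem:binom} and the hypothesis, $f$ has degree exactly $t$. Counting its roots gives $n|B|-|A\cap(-B)|\leq t$.
\end{proof}

The rest of the section is commentary, in the same notation.

\begin{rem}
When $q=p$, Section~\ref{sec:prelim} can be skipped. Since $\deg R<p$, the ordinary derivative $R^{(k)}$ has degree exactly $t$, and \eqref{eq:gap} shows that $R^{(k)}-k!$ has at least $|A||B|-|A\cap(-B)|$ roots, counted with multiplicity. This proves the theorem of Hanson and Petridis \cite[Theorem 1.2]{HP}.
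\end{rem}

\begin{rem}\label{rem:same}
We check that $f(-x)$ is the polynomial $\Phi(x)$ in \eqref{eq:HP}. Let $P(x)=\prod_{a\in A}(x-a)$. The solution of \eqref{eq:weights} is $c_a=1/P'(a)$, and $1/P(x)=\sum_{a\in A}c_a/(x-a)$. As $x^q-x=(x-a)^q-(x-a)$ for every $a\in A$, we get
\[
R(x)=\frac{x^q-x}{P(x)}=\sum_{a\in A}c_a(x-a)^{q-1}-\sum_{a\in A}c_a.
\]
The last sum does not contribute to $E^{(k)}R$: it is zero if $n\geq2$, and $k\geq1$ if $n=1$. Lemma~\ref{lem:binom} gives $\binom{q-1}{k}\equiv(-1)^k\pmod p$, and $q-1-k=n-1+t$. Therefore
\[
f(-x)+1=(-1)^{q-1}\sum_{a\in A}c_a(x+a)^{n-1+t}=\Phi(x)+1.
\]
The orders of vanishing found above did not use the binomial hypothesis. So the proof also recovers the fact behind \cite[Proposition 3.4]{Y24}: if $A+B=S_d$ and $|A||B|>t$, then $\Phi$ is the zero polynomial.
\end{rem}

\begin{ex}
Take $q=13$, $d=2$, $A=\{2,5,6\}$, and $B=-A$, so that $t=6$ and $k=4$. Here $R(x)=x^{10}+8x^7+12x^4+5x$. For $b=-2$ we have
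\[
R(x+2)=(x^4+7x^3+11x^2+6x+1)(x^6+1),
\]
in which $x^5$ is absent and $x^4$ has coefficient $1$. The same holds for $R(x+5)$ and $R(x+6)$. Accordingly,
\[
f(x)=2x^6+7x^3+11=2(x-2)^2(x-5)^2(x-6)^2,
\]
and Theorem~\ref{thm:main} holds with equality: $3\cdot3=6+3$.
\end{ex}

\end{document}
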